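\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremext}{Theorem}
\renewcommand{\thetheoremext}{\Alph{theoremext}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Hp}{H_{\mathrm{pure}}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\begin{center}
{\LARGE Holomorphic forms and Kodaira dimension\\[1mm] of generic planar linkages}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The planar realizations of a sparse graph with general edge lengths form, modulo rotations and translations, a smooth complex variety. Our main result decomposes the holomorphic $p$-forms on a projective model of this variety, for every $p$, into a direct sum indexed by the substructures of the graph with exactly $p$ degrees of freedom. The case $p=0$ is the product formula of Lubbes, Makhul, Schicho and Warren for the number of irreducible components. As an application, we obtain combinatorial formulas for all Hodge numbers $h^{p,0}$. We also determine the Kodaira dimension from the Tutte decomposition of the graph. Finally, we show that in even dimensions $d\geq12$ rigid substructures do not even determine the components.

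\textbf{MSC Class:} 52C25, 70B15, 14C30, 14E05
\end{abstract}

\section{Introduction}

Let us assign general lengths to the six edges of the bipartite graph $K_{2,3}$, and let $s$ be the squared distance between its two vertices of degree three. By Heron's formula, each of the other three vertices is located by the square root $y_i$ of a quadratic polynomial in~$s$. The realizations therefore form a curve of genus five, whose holomorphic forms have the basis
\[
\frac{ds}{y_1y_2},\quad \frac{ds}{y_1y_3},\quad \frac{ds}{y_2y_3},\qquad
\frac{ds}{y_1y_2y_3},\quad \frac{s\,ds}{y_1y_2y_3}.
\]
Each of the first three forms already lives on the elliptic curve of one of the three $4$-cycles. The last two are ``new'': they need the whole graph.

A graph with $k$ degrees of freedom has a $k$-dimensional space of realizations, which may carry holomorphic forms of any degree $p\leq k$. Theorem~\ref{thm:main} says where all of them come from. Cut the graph into subgraphs that can be moved independently and that together have exactly $p$ degrees of freedom. Take a new form of top degree on each subgraph, and multiply. These products span the $p$-forms, and different ways of cutting contribute independently.

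For $p=0$ the forms are locally constant functions, the subgraphs are rigid, and we recover the count of irreducible components in~\cite{LMSW}. For $p=1$ we obtain the Albanese variety up to isogeny (Corollary~\ref{cor:alb}). In general we obtain all the numbers $h^{p,0}$ (Corollary~\ref{cor:hodge}). Theorem~\ref{thm:kod} adds the Kodaira dimension. For instance, the realizations of the Petersen graph form an irreducible surface of general type without holomorphic $1$-forms.

\subsection*{State of the art}

Without degrees of freedom, the only invariant is the number of realizations, which is computed by the algorithm in~\cite{CGG}. For flexible graphs, the number of components was determined in~\cite{LMSW}.

Beyond this, general results concern curves. Genus bounds appear in~\cite{GEL,LMSW}. Schicho, Tewari and Warren give a tropical algorithm for the genus~\cite{STW1} and prove that it is zero or odd~\cite{STW2}. In higher dimension, cycles are known to give Calabi--Yau varieties (see for example~\cite{HV}). We know of no earlier description of the holomorphic forms or the Kodaira dimension for arbitrary graphs.

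Our proof is independent of that in~\cite{LMSW}. It combines the Cayley trick, Bloch's incidence variety of a graph hypersurface~\cite{Bl}, the Radon transform~\cite{Br}, and Kneser's theorem for coordinatewise products of linear spaces~\cite{MZ}. The compactification in \S\ref{sec:app} uses the vector bundles of~\cite{BEST}.

\subsection*{Overview}

We state the results in \S\ref{sec:main}. In \S\ref{sec:stress} we show that a large family of stresses must split along a partition of the edges. In \S\ref{sec:forms} we attach such families to holomorphic forms and prove Theorem~\ref{thm:main}; one topological lemma is deferred to Appendix~\ref{sec:top}. The corollaries and Theorem~\ref{thm:kod} are proved in \S\ref{sec:app}. In \S\ref{sec:dim} we address the question from~\cite{LMSW} about realizations in higher dimensional spaces.

\section{Statements of the main results}\label{sec:main}

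\subsection*{Terminology needed for main results}

Let $G=(V,E)$ be a connected simple graph with $E\neq\varnothing$. It is \emph{sparse} if $|E'|\leq 2|V'|-3$ for each subgraph $(V',E')$ with $|V'|\geq2$. Its number of \emph{degrees of freedom} is
\[
k(G):=2|V|-3-|E|,
\]
and a sparse graph is \emph{tight} if this number is zero. The \emph{edge map} $(\C^2)^V\to\C^E$ lists the squared lengths of the edges.

\begin{theoremext}[Pollaczek-Geiringer \cite{PG}, Laman \cite{La}]\label{thm:laman}
The edge map is dominant if and only if the graph is sparse.
\end{theoremext}

Until \S\ref{sec:dim}, the graph $G$ is sparse and $\lambda\in\C^E$ is general. The \emph{configuration space} $X_G$ is the fiber of the edge map over $\lambda$, modulo complex rotations and translations. It is smooth, affine and of pure dimension $k(G)$, but it may be reducible.

For a smooth variety $X$, let $\Omega^p(X)$ be the space of holomorphic $p$-forms on a smooth projective model of $X$. It does not depend on the model, and morphisms induce pullbacks. We set $h^{p,0}(G):=\dim\Omega^p(X_G)$, so $h^{0,0}(G)$ is the number of components.

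We identify a set of edges $A$ with the subgraph $(V_A,A)$ that it spans. A \emph{decomposition} of $G$ is a partition $\cP$ of $E$ into connected subgraphs. We put
\[
k(\cP):=\sum_{A\in\cP}k(A),\qquad X_\cP:=\prod_{A\in\cP}X_A,
\]
and write $\rho_\cP\colon X_G\to X_\cP$ for the restriction map. We call $\cP$ \emph{free} if
\begin{equation}\label{eq:free}
\sum_{A\in\cP'}(2|V_A|-3)\leq 2\,\Bigl|\bigcup_{A\in\cP'}V_A\Bigr|-3
\qquad\text{for all }\varnothing\neq\cP'\subset\cP.
\end{equation}
By Lemma~\ref{lem:free}, this means that $\rho_\cP$ is dominant.

A form in $\Omega^{k(G)}(X_G)$ is \emph{old} if it is a sum of pullbacks along maps $\rho_\cP$ with $|\cP|\geq2$. We fix any complement $N(G)$ of the old forms, call its elements \emph{new}, and set $\nu(G):=\dim N(G)$. A single edge has $\nu=1$. Any other tree has $\nu=0$, since its configuration space is a torus of positive dimension.

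\subsection*{Main results and examples}

\begin{theorem}\label{thm:main}
If $G$ is a connected sparse graph and $\lambda$ is general, then for every $p\geq0$ the pullbacks $\rho_\cP^*$ define an isomorphism
\[
\bigoplus_{\cP}\ \bigotimes_{A\in\cP}N(A)\ \xrightarrow{\ \sim\ }\ \Omega^p(X_G),
\]
where $\cP$ runs over the free decompositions of $G$ with $k(\cP)=p$.
\end{theorem}

For an ordering $\tau=(e_1,\ldots,e_m)$ of $E$, let $\tau^+$ be the set of edges whose endpoints are connected by earlier edges. Define $\tau^-$ in the same way with later edges. The sum
\begin{equation}\label{eq:chi}
\sum_\tau\frac{\prod_{e\in\tau^+}(1-t_e)\ \prod_{e\in\tau^-}(1-t_e^{-1})}{\prod_{i=1}^{m-1}(1-t_{e_{i+1}}/t_{e_i})}
\end{equation}
will turn out to be a Laurent polynomial. Let $\chi(G)$ be its value at $t=(1,\ldots,1)$.

\begin{corollary}\label{cor:hodge}
We have
\[
h^{p,0}(G)=\sum_{\cP\text{ free},\ k(\cP)=p}\ \prod_{A\in\cP}\nu(A)
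\qquad\text{and}\qquad
\chi(G)=\sum_{\cP\text{ free}}(-1)^{k(\cP)}\prod_{A\in\cP}\nu(A).
\]
The second identity determines $\nu(G)$ recursively, and the first then gives every $h^{p,0}(G)$.
\end{corollary}

\begin{corollary}\label{cor:alb}
Suppose that every tight subgraph of $G$ is a single edge, so that $X_G$ is irreducible.
\begin{itemize}
\item[(a)] If $k(A)\geq\mu$ for every connected subgraph $A$ containing a cycle, then $h^{p,0}(G)=0$ for $0<p<\mu$.
\item[(b)] The Albanese variety of a smooth projective model of $X_G$ is isogenous to the product of the Jacobians of the curves $X_H$. Here $H$ runs over the maximal connected subgraphs that contain a cycle and have $k(H)=1$.
\end{itemize}
\end{corollary}

By Tutte~\cite{Tu}, a $2$-connected graph is uniquely a tree-like $2$-sum of $3$-connected graphs, polygons and bonds (multiple edges), each with at least three edges, in which no two polygons and no two bonds are adjacent. We count both real and virtual edges as sides of a polygon.

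\begin{theorem}\label{thm:kod}
Let $G$ be a connected sparse graph with at least three vertices and let $\lambda$ be general. If $G$ has a cut vertex, then every component of $X_G$ is ruled. Otherwise, every component has Kodaira dimension
\[
k(G)-\sum_C(|C|-3),
\]
where $C$ runs over the polygons in the Tutte decomposition of $G$ and $|C|$ is the number of sides.
\end{theorem}

Thus a general configuration lies on a rational motion only if $G$ has a cut vertex, and $3$-connected graphs give varieties of general type.

\begin{example}
If $k(\cP)=0$, then all parts of $\cP$ are tight. Such a decomposition is always free, and it refines the decomposition of $G$ into its maximal tight subgraphs $G_i$. The sum in Corollary~\ref{cor:hodge} therefore factors as $h^{0,0}(G)=\prod_i h^{0,0}(G_i)$, which is the formula of~\cite{LMSW}.
\end{example}

\begin{example}
A cycle has $\nu=1$, because its canonical class is trivial (Lemma~\ref{lem:can}) and its proper parts are trees. The Petersen graph has $k=2$. Apart from itself and its twelve $5$-cycles, each connected subgraph containing a cycle has $k\geq3$. Its configuration space is thus an irreducible surface of general type with $h^{1,0}=0$ and $h^{2,0}=12+\nu$.
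\end{example}

\section{Large families of stresses split}\label{sec:stress}

In this section we rewrite $X_G$ in terms of a linear space and prove the inequality behind Theorem~\ref{thm:main}. We first explain condition~\eqref{eq:free}.

\begin{lemma}\label{lem:free}
If the decomposition $\cP$ is free, then $\rho_\cP$ has dense image. Otherwise its rank is everywhere less than $k(\cP)$.
\end{lemma}

\begin{proof}
Extend each $A\in\cP$ to a tight graph $G_A$ on $V_A$. Let $\lambda$ vary. The realization classes of $A$ then form an irreducible variety, which maps dominantly and generically finitely to the edge lengths of $G_A$. So the first alternative holds if the multigraph formed by all the $G_A$ has dominant edge map, and the second holds otherwise. By Theorem~\ref{thm:laman}, dominance means that this multigraph is sparse, which implies~\eqref{eq:free}.

Conversely, suppose that a set $W$ with $|W|\geq2$ spans more than $2|W|-3$ of its edges. Let $\cP'$ consist of the parts with $|V_A\cap W|\geq2$. Then $\sum_{A\in\cP'}(2|V_A\cap W|-3)>2|W|-3$. Adding $2\sum_{A\in\cP'}|V_A\setminus W|$ to both sides violates~\eqref{eq:free}.
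\end{proof}

Orient the edges, and let $L\subset\C^E$ be the space of edge differences of functions on $V$. It has dimension $r:=|V|-1$, and $L^\perp$ is the space of flows. We multiply vectors coordinatewise, and a product of subspaces is the span of all products.

As in~\cite{CGG}, we describe a realization by the edge differences $z,w\in L$ of the isotropic coordinates $x\pm iy$. The edge map becomes $zw$, and rotations act by $(z,w)\mapsto(tz,w/t)$. After fixing an edge $e_0$,
\[
X_G=\{z\in U:\lambda/z\in L\},\qquad U:=\{z\in L\cap(\C^*)^E: z_{e_0}=1\}.
\]
For any nonempty $A\subset E$, let $L_A\subset\C^A$ be the projection of $L$ and $r(A)$ its dimension. The same recipe defines $X_A$ from $L_A$. By Bertini's theorem it is smooth and affine of dimension $k(A):=2r(A)-1-|A|$. This extends the notation $X_\cP$, $k(\cP)$ and $\rho_\cP$ to all partitions of $E$.

We write $\cP\leq\cQ$ if $\cP$ refines $\cQ$. Let $R_\cP\subset\C^E$ be the algebra of vectors that are constant on each part; every unital subalgebra has this form. The flows that \emph{split along} $\cP$ form the space
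\[
B_\cP:=\{\alpha: R_\cP\,\alpha\subset L^\perp\}=\Bigl(\bigoplus_{A\in\cP}L_A\Bigr)^\perp.
\]
For a partition $\cS$, put $D_\cS(z):=\{x\in R_\cS: xz\in L\}$. We fix a dense open set $U^\circ\subset U$ on which, for every $\cS$, both $\dim D_\cS(z)$ and the algebra generated by $D_\cS(z)$ are constant. This algebra is $R_{\cS'}$ for a partition $\cS'\geq\cS$.

The next lemma is a form of the relation between generic linear spaces and Dilworth truncations (compare~\cite{ADT}).

\begin{lemma}\label{lem:coarse}
Let $z\in U^\circ$ and let $\cS$ be a partition.
\begin{itemize}
\item[(a)] Every flow orthogonal to $R_\cS z$ lies in $B_{\cS'}$.
\item[(b)] $L+R_{\cS'}z=\bigoplus_{A\in\cS'}L_A$.
\item[(c)] $k(\cS')=k(G)+1+|\cS'|-2\dim D_\cS(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $F:=(L+R_\cS z)^\perp$, and take $\alpha\in F$, $x\in D_\cS(z)$ and $y\in L$. The spaces $D_\cS$ form a vector bundle near $z$. Differentiating in the direction $y$ gives $\dot x\in R_\cS$ with $\dot xz+xy\in L$. Pairing with $\alpha$ yields $\langle x\alpha,y\rangle=0$. Hence $x\alpha$ is a flow, and it is clearly orthogonal to $R_\cS z$. So $F$ is stable under $D_\cS(z)$, and thus under $R_{\cS'}$.

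(b) We have $D_{\cS'}(z)=D_\cS(z)$ and so $\cS''=\cS'$. Now (a) for $\cS'$ gives the inclusion $\supset$, and the other inclusion is clear.

(c) By (b), $\dim D_\cS(z)=r+|\cS'|-\sum_{A\in\cS'}r(A)$. Substitute this into the definition of $k(\cS')$.
\end{proof}

\begin{theoremext}[{Kneser's theorem for linear spaces \cite[Theorem~3.3]{MZ}}]\label{thm:kneser}
If $K_1,K_2\subset\C^E$ are nonzero subspaces and $R=\{x: xK_1K_2\subset K_1K_2\}$, then
\[
\dim K_1K_2\geq\dim K_1+\dim K_2-\dim R.
\]
\end{theoremext}

For $\omega\in\C^E$, let $K_\omega:=\{z\in L:\omega z\in L^\perp\}$. These are the one-dimensional realizations for which $\omega$ is an equilibrium stress. For an irreducible closed cone $S\subset\C^E$ and general $\omega\in S$, we set
\[
p(S):=2r-\dim S-2\dim K_\omega.
\]

\begin{proposition}\label{prp:split}
Suppose that $K_\omega\cap U^\circ\neq\varnothing$ and $\omega K_\omega\subset B_\cR$ for general $\omega\in S$. Then there is a partition $\cS\leq\cR$ such that $\omega K_\omega\subset B_{\cS'}$ for general $\omega\in S$ and
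\[
p(S)\geq k(\cS')+|\cS|-|\cS'|.
\]
\end{proposition}

\begin{proof}
Let $\omega\in S$ be general, $K:=K_\omega$ and $M:=R_\cR KK$. For $x\in R_\cR$ and $z,w\in K$ we have $\langle\omega,xzw\rangle=0$. We differentiate this identity along $S$, extending $z$ and $w$ to local sections of the bundle of kernels. The terms $\langle x\omega z,\dot w\rangle$ and $\langle x\omega w,\dot z\rangle$ vanish, because $x\omega z$ and $x\omega w$ are flows. So the tangent space of $S$ is orthogonal to $M$, and
\[
\codim S\geq\dim M.
\]
The stabilizer of $M$ is $R_\cS$ for some $\cS\leq\cR$, and $M=(R_\cS K)(R_\cS K)$. Take $z\in K\cap U^\circ$ and put $\delta:=\dim D_\cS(z)$. The space $R_\cS K$ contains $K$ and $R_\cS z$, which meet in dimension at most $\delta$. Theorem~\ref{thm:kneser} gives
\[
\dim M\geq2(\dim K+|\cS|-\delta)-|\cS|.
\]
Together with Lemma~\ref{lem:coarse}(c), we obtain
\[
p(S)=k(G)+1+\codim S-2\dim K\geq k(G)+1+|\cS|-2\delta=k(\cS')+|\cS|-|\cS'|.
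\]
Finally, $\omega\perp M$ implies that the flow $\omega z$ is orthogonal to $R_\cS z$. So $\omega z\in B_{\cS'}$ by Lemma~\ref{lem:coarse}(a), and such vectors $z$ span $K$.
\end{proof}

\section{Holomorphic forms come from stresses}\label{sec:forms}

In this section we let $\lambda$ vary and assign a cone of stresses to each piece of the cohomology of $X_G$. Proposition~\ref{prp:split} then tells us which decomposition the piece comes from.

Cohomology has complex coefficients. The groups that depend on $\lambda$ are local systems on a dense open subset of $\C^E$, which we shrink when needed. By a \emph{factor} we always mean a \emph{nonconstant} composition factor.

For a smooth variety $X$, let $\Hp^p(X)$ be the weight $p$ part of $H^p(X)$, that is, the image of the cohomology of a smooth compactification. We use the following facts from Hodge theory~\cite{De1,De2}.
\begin{itemize}
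\item Restriction to an open subset is surjective on $\Hp^p$.
\item The last step $F^p\Hp^p(X)$ of the Hodge filtration is $\Omega^p(X)$, and morphisms are strict for this filtration.
\item In a family, $\Hp^p$ is semisimple, and its isotypic decomposition respects the Hodge filtration. Its constant part comes from a smooth compactification of the total space.
\end{itemize}

\begin{theoremext}[{Radon transform \cite{Br}, \cite[Chapter~IV]{KW}}]\label{thm:radon}
Let $S\subset\C^E$ be an irreducible closed cone. The intersection cohomology $IH^j(\PP S\cap\lambda^\perp)$ has no factors if $j\neq\dim S-2$. If $j=\dim S-2$, then it has at most one factor, counted with multiplicity. If this factor $\cV_S$ exists, then it determines $S$.
\end{theoremext}

This is the statement that the Radon transform is an equivalence on perverse sheaves modulo constant sheaves, applied to the intersection complex of $\PP S$.

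For a partition $\cP$, we define
\[
X^\cP:=\{z\in U^\circ:\lambda/z\perp B_\cP\}=\{z\in U^\circ: [z|_A]\in X_A\text{ for all }A\in\cP\}.
\]
These are $\dim B_\cP$ transversal equations, by Bertini's theorem. The variety $X^\cP$ contains the dense open subset $X^\circ:=X_G\cap U^\circ$ of $X_G$. Let $I_\cP\subset\Hp^p(X^\circ)$ be the image of $\Hp^p(X^\cP)$.

Suppose that $\cP=\cS'$ for some $\cS$. By Lemma~\ref{lem:coarse}(b), $X^\cP$ is open in an affine bundle over an open subset of $X_\cP$. Hence
\begin{equation}\label{eq:pull}
I_{\cS'}=\rho_{\cS'}^*\,\Hp^p(X_{\cS'}).
\end{equation}

Now consider the map
\[
\pi\colon U^\circ\times L^\perp\to\C^E,\qquad (z,\alpha)\mapsto\alpha/z,
\]
and let $\C^*$ act by scaling $\alpha$. For a smooth $\C^*$-stable subvariety $Z$ of the source, put
\[
Z_\lambda:=\{(z,\alpha)\in Z:\langle\lambda,\alpha/z\rangle=1\},\qquad
\Phi^n(Z):=\operatorname{gr}^W_nH^n(Z,Z_\lambda).
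\]
The level set is transversal to every $\C^*$-stable submanifold. So if $Z'\subset Z$ is closed, smooth, $\C^*$-stable and of codimension $c$, then we have an exact Gysin sequence
\begin{equation}\label{eq:gysin}
\Phi^{n-2c}(Z')\to\Phi^n(Z)\to\Phi^n(Z\setminus Z').
\end{equation}

\begin{lemma}\label{lem:top}\leavevmode
\begin{itemize}
\item[(a)] With $b=\dim B_\cP$, we have $\Phi^{p+2b}(U^\circ\times B_\cP)\cong\Hp^p(X^\cP)$. Under these isomorphisms, the Gysin map of $U^\circ\times B_\cP\subset U^\circ\times L^\perp$ is, up to sign, the restriction to $X^\circ$.
\item[(b)] Suppose that $\pi$ makes $Z$ an open subset of a $\C^*$-equivariant affine bundle over a smooth open subcone of $S$. Then the only possible factor of $\Phi^n(Z)$ is $\cV_S$. It occurs at most once, and only if $n=\dim S$.
\end{itemize}
\end{lemma}

\begin{proof}
See Appendix~\ref{sec:top}.
\end{proof}

\begin{proposition}\label{prp:factor}
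Every factor $\cV$ of $\Hp^p(X^\circ)$ has multiplicity one and equals $\cV_S$ for a unique cone $S$. We have $p(S)=p$, and for general $\omega\in S$ we have $K_\omega\cap U^\circ\neq\varnothing$ and
\[
\cV\subset I_\cP\iff\omega K_\omega\subset B_\cP.
\]
\end{proposition}

\begin{proof}
Put $K^\cP_\omega:=\{z\in L:\omega z\in B_\cP\}\subset K_\omega$. Stratify $\C^E$ by smooth irreducible cones on which the dimensions of all $K^\cP_\omega$ are constant. The fiber of $\pi$ over $\omega$ in $U^\circ\times B_\cP$ is $U^\circ\cap K^\cP_\omega$. Hence the preimage in $U^\circ\times B_\cP$ of the stratum with closure $S$ is either empty or as in Lemma~\ref{lem:top}(b). In the second case its codimension is
\[
c=r+b-\dim S-\dim K_\omega^\cP.
\]
We apply \eqref{eq:gysin} to one stratum after the other. By Lemma~\ref{lem:top}, this stratum contributes at most the factor $\cV_S$ to $\Hp^p(X^\cP)$, at most once, and only if $p+2b-2c=\dim S$. This condition reads
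\begin{equation}\label{eq:degree}
p=2r-\dim S-2\dim K^\cP_\omega.
\end{equation}
Different strata give different factors by Theorem~\ref{thm:radon}. Taking $\cP=\{E\}$ proves everything except the equivalence.

If $\cV\subset I_\cP$, then $\cV_S$ is a factor of $\Hp^p(X^\cP)$. Comparing \eqref{eq:degree} with $p=p(S)$ gives $K^\cP_\omega=K_\omega$.

Conversely, if $K^\cP_\omega=K_\omega$, then $Z:=U^\circ\times(L^\perp\setminus B_\cP)$ has no points over the stratum of $S$. The same count shows that $\cV_S$ is not a factor of any $\Phi^n(Z)$. By \eqref{eq:gysin} and Lemma~\ref{lem:top}(a), it is not a factor of $\Hp^p(X^\circ)/I_\cP$ either, so $\cV\subset I_\cP$.
\end{proof}

\begin{proposition}\label{prp:finest}
For every factor $\cV$ of $\Hp^p(X^\circ)$ there is a unique finest partition $\cP=\cP(\cV)$ with $\cV\subset I_\cP$. It is a decomposition with $k(\cP)=p$, and $\cV\subset\rho_\cP^*\Hp^p(X_\cP)$.
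\end{proposition}

\begin{proof}
Write $\cV=\cV_S$ and suppose that $\cV\subset I_\cP\cap I_\cQ$. The variety $X^\cP$ does not change if $\lambda$ is multiplied by a unit $t\in R_\cP$. These units form a connected group, so each summand of $\Hp^p(X^\cP)$ is invariant under them. Thus $\cV_{tS}\cong\cV_S$, and $tS=S$ by Theorem~\ref{thm:radon}.

For general $\omega\in S$ we have $t\omega K_\omega\subset B_\cP$, so $K_\omega\subset K_{t\omega}$. For general $t$ this is an equality, and Proposition~\ref{prp:factor} at the point $t\omega$ gives $R_\cQ\,t\omega K_\omega\subset L^\perp$. By linearity this holds for all $t\in R_\cP$. So $\omega K_\omega$ splits along the common refinement of $\cP$ and $\cQ$. Hence there is a finest partition $\cR$ with $\cV\subset I_\cR$. Its parts are connected, since a flow splits over the connected components of its support.

Let $\cS\leq\cR$ be given by Proposition~\ref{prp:split}. Then $\cV\subset I_{\cS'}$, so $H^p(X_{\cS'})\neq0$ by \eqref{eq:pull}. Since $X_{\cS'}$ is affine, its cohomology vanishes above its dimension. Therefore
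\[
k(\cS')\geq p\geq k(\cS')+|\cS|-|\cS'|.
\]
As $\cS\leq\cS'$, this forces $\cS=\cS'$ and $p=k(\cS')$. Finally $\cS'=\cR$ by the minimality of $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The total space of the family $X_G$ is an open subset of $U\times L$, and so it is irreducible and rational. Hence the constant part of $\Hp^p(X^\circ)$ contains no nonzero holomorphic form if $p>0$. If $p=0$, then it consists of the constant functions. We treat these as one more summand $\cV$, with $\cP(\cV)$ the decomposition into single edges. We obtain
\[
\Omega^p(X_G)=\bigoplus_\cP M_\cP,\qquad M_\cP:=\bigoplus_{\cP(\cV)=\cP}F^p\cV.
\]
By Proposition~\ref{prp:finest} and strictness, $M_\cP$ consists of pullbacks of top forms on $X_\cP$. So $M_\cP\neq0$ implies that $k(\cP)=p$ and, by Lemma~\ref{lem:free}, that $\cP$ is free. Moreover, for every decomposition $\cQ$,
\begin{equation}\label{eq:below}
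\rho_\cQ^*\,\Omega^p(X_\cQ)=\bigoplus_{\cP\leq\cQ}M_\cP.
\end{equation}
Indeed, the left side lies in $F^pI_\cQ$, which is contained in the right side. Conversely, $\rho_\cP$ factors through $\rho_\cQ$ whenever $\cP\leq\cQ$.

Now let $\cQ$ be free with $k(\cQ)=p$, so that $\rho_\cQ^*$ is injective on forms. By the K\"unneth formula,
\[
\Omega^p(X_\cQ)=\bigotimes_{A\in\cQ}\Omega^{k(A)}(X_A)=\Bigl(\bigotimes_{A\in\cQ}N(A)\Bigr)\oplus O,
\]
where $O$ is spanned by the products that have an old factor. Equivalently, $O$ is spanned by the pullbacks from the spaces $X_\cP$ for decompositions $\cP<\cQ$. By \eqref{eq:below} we have $\rho_\cQ^*O=\bigoplus_{\cP<\cQ}M_\cP$. So $\rho_\cQ^*$ embeds $\bigotimes N(A)$ as a complement of this space in $\bigoplus_{\cP\leq\cQ}M_\cP$. The map in the theorem is therefore triangular for the refinement order, with isomorphisms on the diagonal.
\end{proof}

\section{Application to Hodge numbers and Kodaira dimension}\label{sec:app}

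In this section we construct a smooth projective model of $X_G$ and finish the proofs of the statements in \S\ref{sec:main}.

Let $\Pi$ be the permutohedral toric variety of the torus $(\C^*)^E/\C^*$. It is smooth and projective, and it has one boundary divisor $D_A$ for each nonempty $A\subsetneq E$. Along $D_A$, the coordinates $z_e$ with $e\in A$ tend to zero at the same rate $t$ relative to the others. The spaces $\C^E/z^{-1}L$ and $\C^E/zL$ extend to quotient bundles $Q$ and $Q'$ of the trivial bundle on $\Pi$ \cite{BEST}.

By Bertini's theorem, general vectors $u,\lambda\in\C^E$ give a section of $Q\oplus Q'$ whose zero locus $\overline X$ is smooth and transversal to all torus orbits. After a translation in the torus we may assume that $u=(1,\ldots,1)$. Then $\overline X$ is a smooth projective model of $X_G$.

\begin{proof}[Proof of Corollary~\ref{cor:hodge}]
By Theorem~\ref{thm:main}, it remains to show that $\chi(G)=\chi(\mathcal O_{\overline X})$. The Koszul complex gives
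\[
\chi(\mathcal O_{\overline X})=\sum_i(-1)^i\chi\bigl(\Pi,\textstyle\bigwedge^i(Q^\vee\oplus Q'^\vee)\bigr),
\]
and we compute the right side by Atiyah--Bott localization. The fixed point of the ordering $\tau$ is the limit $|z_{e_1}|\gg\cdots\gg|z_{e_m}|$, with local coordinates $z_{e_{i+1}}/z_{e_i}$. There, $Q^\vee=zL^\perp$ becomes the coordinate subspace of the edges that come first in some cycle, which is $\tau^-$. Its local generators have characters $t_e^{-1}$. Likewise $Q'^\vee=z^{-1}L^\perp$ has the characters $t_e$ with $e\in\tau^+$. So \eqref{eq:chi} is the equivariant Euler characteristic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alb}]
(a) A decomposition that contributes in positive degree has a part that is not a tree.

(b) Every subgraph with at least three vertices has $2|V'|-3-|E'|\geq1$. So a connected subgraph $A$ with $k(A)=1$ forms a free decomposition together with the remaining single edges. Hence $\Omega^1(X_G)=\bigoplus_{k(A)=1}N(A)$, and the same holds for each $H$. If $A$ contains a cycle and lies in both $H$ and $H'$, then
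\[
k(H\cup H')=k(H)+k(H')-k(H\cap H')\leq1,
\]
so $H=H'$ by maximality. Thus $\Omega^1(X_G)=\bigoplus_H\Omega^1(X_H)$.
\end{proof}

\begin{lemma}\label{lem:can}
There is a rational top form $\vartheta$ on $\overline X$ whose divisor is $\sum_A\sigma(A)\,D_A|_{\overline X}$, where
\[
\sigma(A):=r(A)+r(E\setminus A)-r-1.
\]
\end{lemma}

\begin{proof}
Let $\alpha_i$ be a basis of $L^\perp$. Let $\vartheta$ be the residue of the invariant volume form of the torus with respect to the equations $\langle\alpha_i,z\rangle=0$ and $\langle\alpha_i,\lambda/z\rangle=0$. It has no zeros or poles on $X_G$. A change of basis in either group of equations only multiplies it by a constant.

Near the open part of $D_A$, we pass to local frames of $Q^\vee$ and $Q'^\vee$. In the first group, we divide by $t$ the $|A|-r(A)$ equations given by a basis of the flows supported on $A$. In the second group, we multiply by $t$ the $|A|-r+r(E\setminus A)$ equations that complete a basis of the flows supported on $E\setminus A$. This leaves a factor $t^{\sigma(A)+1}$ in front of the residue. The volume form contributes a simple pole.
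\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kod}]
If $G$ has a cut vertex, then rotating one side about it splits off a factor $\C^*$ from $X_G$. So suppose that $G$ is $2$-connected. Then $\sigma(A)\geq0$ for all $A$, and $\vartheta$ is holomorphic. For a cycle, $\sigma$ vanishes identically.

Call a pair of vertices \emph{inseparable} if no set of two other vertices separates it. In the Tutte decomposition, this holds for the ends of every real or virtual edge and for every pair in a common $3$-connected member: each such pair is adjacent or joined by three internally disjoint paths. Let $f$ be the map on $X_G$ that records the squared distances of the pairs just listed.

\smallskip
\textbf{Claim.} \emph{If $\sigma(A)=0$, then each inseparable pair $u,v$ is joined by a path in $A$ or by a path in $E\setminus A$.}

\smallskip
Let $\Gamma$ be the bipartite graph whose nodes are the components of $(V,A)$ and of $(V,E\setminus A)$. Each vertex of $G$ gives an edge of $\Gamma$, joining the two components that contain it. This graph is connected, and $\sigma(A)=0$ says that it has exactly $|V|$ nodes. So it has a unique cycle. As $G$ has no cut vertex, the other edges of $\Gamma$ are pendant. The nodes of the cycle that contain $u$ form an arc. If $v$ lay in none of them, then the two cycle edges leaving this arc would be vertices of $G$ separating $u$ from $v$. This proves the claim.

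\smallskip
Along $D_A$, the vectors $z$ and $w=\lambda/z$ have orders $t$ and $t^{-1}$ on $A$, and order $1$ on $E\setminus A$. The squared distance of $u,v$ is the product of the signed sums of $z$ and of $w$ along any path from $u$ to $v$. By the claim, the coordinates of $f$ have no poles along $D_A$ if $\sigma(A)=0$. So they have poles only where $\vartheta$ vanishes, which makes them quotients of pluricanonical forms. On each component, the Kodaira dimension is therefore at least the dimension of the image of $f$.

A general realization of $G$ is glued uniquely from realizations of the members of the Tutte decomposition that agree on the lengths of the virtual edges. Once $f$ is fixed, a $3$-connected member has at most two realization classes, and a polygon $C$ ranges over its whole configuration space. The side lengths of $C$ are general, because they are measured in a general realization of $G$.

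Hence a general fiber of $f$ is a finite union of copies of $\prod_CX_C$. Its dimension is $\sum_C(|C|-3)$, and its components have Kodaira dimension zero by Lemma~\ref{lem:can}. By the easy addition theorem \cite[\S6]{Ue}, the Kodaira dimension is at most the dimension of the image of $f$, which is $k(G)-\sum_C(|C|-3)$.
\end{proof}

\section{On the higher dimensional setting}\label{sec:dim}

It is asked in~\cite{LMSW} how the count of components extends to realizations in $\C^d$. Call two vertices \emph{linked} if their squared distance is locally constant on a general fiber of the edge map. The natural guess is that two realizations lie in the same component whenever they agree, up to a direct isometry, on each set of pairwise linked vertices. A realization and its mirror image agree in this sense on any $d$ vertices, so the next theorem refutes the guess. We do not settle the remaining dimensions, and in particular $d=3$ stays open.

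\begin{theorem}\label{thm:dim}
For each even $d\geq12$ there is a graph with dominant edge map in $\C^d$ such that no $d+1$ vertices are pairwise linked, and a general realization lies in a different component of its fiber than its mirror image.
\end{theorem}

\begin{proof}
Let $d=2h$. Take disjoint sets $P_1,P_2$ of size $h+1$, sets $J_1,J_2$ of size $h-1$, and a set $B$ of size $d+1$. Choose $a_i\in P_i$, and put $P:=P_1\cup P_2$ and $J:=J_1\cup J_2\cup\{a_1,a_2\}$. Let $H$ consist of the complete graphs on $P_1\cup J_1$, on $P_2\cup J_2$ and on $J$, together with all edges between $B$ and $P$. Its cliques have at most $d$ vertices. Let $G$ be a maximal spanning subgraph of $H$ with dominant edge map; it has the same linked pairs as $H$. We identify vertices with their positions in a general realization.

As in~\cite{BR}, the affine dependency $\gamma$ of the $d+2$ points of $P$ is determined by the edge lengths of $H$. Indeed, it is the solution of
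\[
\sum_{v\in P}\gamma_v=0,\qquad\sum_{v\in P}\gamma_v(\lambda_{bv}-\lambda_{b'v})=0\quad(b,b'\in B).
\]
The affine spans of $P_1$ and $P_2$ meet in a point $y$, whose barycentric coordinates are given by $\gamma$. So the edge lengths of $H$ determine all squared distances in the simplex $J\cup\{y\}$. Its signed volume is thus locally constant on a general fiber for $G$. It is nonzero and changes sign under reflection, which proves the second assertion.

It remains to show that only the edges of $H$ are linked. Put $y$ at the origin. Keep $J$ fixed and move $P_i\cup J_i$ by an infinitesimal rotation $\theta_i$ that kills $J_i\cup\{a_i\}$. We have $\C^d=\operatorname{span}P_1\oplus\operatorname{span}P_2$. Let $\Theta$ be the linear map that equals $\theta_i$ on the $i$-th summand. The edges at $b\in B$ are preserved exactly if $\dot b=-\Theta^{\top}b$ and $\langle b,\Theta b\rangle=0$.

Suppose that $\theta_2=0$ and that the quadratic form $\langle x,\Theta x\rangle$ vanishes. Then $\theta_1$ is a skew form on $\C^d/\operatorname{span}(J_1,a_1)$ for which the images of $P_1$ and $P_2$ are orthogonal. These span a hyperplane and the whole space, so $\theta_1=0$. Hence the functionals $(\theta_1,\theta_2)\mapsto\langle x,\Theta x\rangle$, for $x\in\C^d$, span a space of dimension at least $\binom h2>d+1$. It follows that $d+1$ general ones among them do not span any prescribed nonzero functional.

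A nonadjacent pair outside $B$ has the form $u\in P_i\setminus\{a_i\}$, $v\in P_{3-i}\cup J_{3-i}$. The derivative of its squared distance is a functional that is independent of $B$. It is nonzero, since $u$ and $v$ are linearly independent modulo $\operatorname{span}(J_i,a_i)$. So one of our motions changes this distance, and the pair is not linked.

If two vertices of $B$ were linked, then by symmetry all would be, and this would make $P$ pairwise linked. If a vertex of $B$ were linked to one of $J_1\cup J_2$, then by symmetry all such pairs would be. Each of our motions would then satisfy $\langle\Theta v,b\rangle=0$ for all $v\in J$ and $b\in B$, so $\Theta=0$. Both conclusions contradict the previous paragraph.
\end{proof}

\appendix
\section{The topological lemma}\label{sec:top}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
(a) Let $Y:=U^\circ\times B_\cP$. The projection $Y_\lambda\to U^\circ\setminus X^\cP$ is an affine bundle, so $Y_\lambda$ is homotopy equivalent to the complement of $X^\cP\times B_\cP$ in $Y$. By the Thom isomorphism, pushing forward from $X^\cP\times B_\cP$ gives
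\[
H^p(X^\cP)(-b)\cong H^{p+2b}(Y,Y_\lambda).
\]
Taking weight $p+2b$ yields the first assertion.

For the second, let $\beta\in H^p(X^\cP)$. We must compare the pushforward of $\beta$ from $X^\cP\times B_\cP$ with the pushforward of $\beta|_{X^\circ}$ from $X^\circ\times L^\perp$. Both submanifolds lie in $Z:=X^\cP\times L^\perp$. By the projection formula, it suffices to show that their classes in $H^*(Z,Z_\lambda)$ agree up to sign.

Let $B:=L^\perp/B_\cP$ and $c:=\dim B$. For $z\in X^\cP$, the vector $\lambda/z$ is a linear form on $B$, so we have a map $Z\to B\times B^*$. The set $Z_\lambda$ is the preimage of the quadric $\Lambda:=\{(\alpha,\xi):\xi(\alpha)=1\}$. The two submanifolds are the transversal preimages of $0\times B^*$ and $B\times0$. The quadric $\Lambda$ is an affine bundle over both $B\setminus0$ and $B^*\setminus0$. Hence each of the two subspaces generates $H^{2c}(B\times B^*,\Lambda;\mathbb Z)\cong\mathbb Z$, and their classes agree up to sign.

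(b) If $S=\{0\}$, then $Z_\lambda$ is empty and there are no factors. Otherwise let $\PP Z:=Z/\C^*$, and let $Y\subset\PP Z$ be the preimage of the hyperplane $\lambda^\perp$. It is smooth for general $\lambda$, and $Z_\lambda\cong\PP Z\setminus Y$. The cohomology of $Z$ and of $\PP Z$ does not depend on $\lambda$. So the maps
\[
H^n(Z,Z_\lambda)\leftarrow H^{n-1}(Z_\lambda)\to H^{n-2}(Y)(-1)
\]
have constant kernels and cokernels. Thus $\Phi^n(Z)$ has the same factors as $\Hp^{n-2}(Y)$.

The variety $Y$ is open in an affine bundle over a smooth open subset $Y_0$ of $\PP S\cap\lambda^\perp$. So $\Hp^{n-2}(Y)$ is a quotient of $\Hp^{n-2}(Y_0)$. The decomposition theorem~\cite{BBD}, applied to a resolution that is an isomorphism over $Y_0$, shows that the latter is a quotient of $IH^{n-2}(\PP S\cap\lambda^\perp)$. We conclude by Theorem~\ref{thm:radon}.
\end{proof}

\end{document}
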